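# Exponential mixing and superdiffusion for all planar dispersing billiards without cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove exponential decay of correlations and the central limit theorem for the collision map of every dispersing billiard on the two-torus without cusps. Corners and infinite horizon are allowed, with no condition on how the scatterers touch the corridors. For the same tables we prove that the periodic Lorentz gas, scaled by $\sqrt{t\log t}$, converges to a Brownian motion with an explicit covariance. This settles two questions left open by Brown and Nándori.

## 1. Introduction

A *table* is the closure $D\subset\mathbb T^2$ of a connected open set whose boundary is a nonempty finite union of disjoint simple closed curves. Each curve consists of finitely many compact dispersing $C^3$ arcs of curvature $K>0$. The interior angle at every corner is positive. These are the billiards of types A–D in [CM].

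Let $F:M\to M$ be the collision map, in the usual coordinates $(r,\varphi)$. It preserves $d\mu=(2|\partial D|)^{-1}\cos\varphi\,dr\,d\varphi$. Let $\tau$ be the free flight length and $\tilde D\subset\mathbb R^2$ the lift of $D$.

A *corridor* $H$ is a maximal open strip between two parallel lines that is contained in $\tilde D$. Write $d_H$ for its width, $e_H$ for a unit vector along it, and $\ell_H$ for the length of a primitive lattice vector parallel to it.

### Previous results

Exponential decay of correlations was proved for smooth scatterers by Young [Y] (finite horizon) and Chernov [C99] (infinite horizon). For tables with corners and finite horizon, Chernov [C99] proved it under a complexity hypothesis, which De Simoi and Tóth [DST] removed.

For corners together with infinite horizon, the best result I know is due to Brown and Nándori [BN]. They prove exponential decay and the central limit theorem for bounded dynamically Hölder observables if either no corner lies on the boundary of a corridor, or both of the following hold:

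- **(A1)** Each side of each corridor touches $\partial D$ at exactly one point.
- **(A2)** If that point is a corner, neither arc ending there is tangent to the corridor.

They suggest that (A1) and (A2) can be removed [BN, §2.2]. They also expect, but do not prove, a normal limit for the position of the particle under the scaling $\sqrt{t\log t}$ [BN, §3]. For smooth scatterers this law was predicted by Bleher [Bl], proved by Szász and Varjú [SV], and extended to an invariance principle by Chernov and Dolgopyat [CD].

### New results

Let $K_f^+$ and $K_g^-$ denote the dynamical Hölder constants along unstable and stable manifolds, for a fixed base $\vartheta\in(0,1)$ (see §2.4).

**Theorem A.** *For every table and every $\vartheta$ there are $C>0$ and $\theta<1$ such that, for all $n\ge0$,*
$$\Big|\int f\cdot g\circ F^n\,d\mu-\int f\,d\mu\int g\,d\mu\Big|\le C(\|f\|_\infty+K_f^+)(\|g\|_\infty+K_g^-)\,\theta^n. \tag{1.1}$$
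*Every bounded dynamically Hölder observable satisfies the central limit theorem.*

Let $Q_n\in\tilde D$ be the position of the $n$-th collision, interpolated linearly for noninteger $n$. Let $Q(t)$ be the position at time $t$. Put
$$\Sigma=\frac1{|\partial D|}\sum_H\ell_H\,d_H^2\;e_H\otimes e_H,$$
where the sum runs over the finitely many corridors modulo $\mathbb Z^2$.

**Theorem B.** *For every table the following limits hold in law in $C([0,1],\mathbb R^2)$.*

1. *For any initial distribution absolutely continuous with respect to $\mu$, the process $s\mapsto(Q_{ns}-Q_0)/\sqrt{n\log n}$ converges to Brownian motion with covariance $\Sigma$.*
2. *For any initial distribution absolutely continuous with respect to Liouville measure, $s\mapsto(Q(ts)-Q(0))/\sqrt{t\log t}$ converges to Brownian motion with covariance $|\partial D|\,\Sigma/(\pi|D|)$.*

The matrix $\Sigma$ is positive definite exactly when there are two nonparallel corridors. Theorem A removes (A1) and (A2) from the main theorem of [BN]. To my knowledge, Theorem B is new even for the tables treated there.

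### Method

We do not classify corridors. The key fact is that a Jacobi field in a dispersing billiard vanishes at most once. For orbits with no nearly grazing collision, this gives a complexity bound independent of the flight lengths. It also rules out two very long flights in quick succession.

The idea of counting only such orbits comes from [DST]. The statement about two long flights is a variant of [BN, Lemma 9]. Expansion sums with an exponent $q<1$ come from [CZ] and [BN], and Bernstein's blocks were used for smooth scatterers in [CD]. As in [BN], we pass from an expansion estimate to (1.1) by the abstract theorem of [CZ], quoted in §2.4.

## 2. Preliminaries

Fix $q\in(0,1)$. Constants $C,c>0$ depend only on $D$ and $q$. In particular they do not depend on the parameters $n,\eta,T,k_1$ below.

Subdivide the arcs so that each turns by less than $\pi/2$, and regard the new endpoints as corners of angle $\pi$. This only enlarges the class of dynamically Hölder functions. Now $M$ is a disjoint union of closed rectangles, one for each arc. Fix a lift of each arc to $\mathbb R^2$.

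The *flight* of $x\in\operatorname{int}M$ is the segment from its base point to the first point where its ray meets $\partial\tilde D$. Call $x$ *singular* if the flight ends at a corner or tangentially. We use the following standard fact ([CM, Ch. 4], [DST, §2]).

**(S)** For each $T$, the singular points with $\tau\le T$ lie on finitely many strictly decreasing curves.

### 2.1 Corner series

Fix a small $\tau_*>0$. A flight of length at most $\tau_*$ joins the two arcs at a corner of angle $\gamma<\pi$, within $O(\tau_*)$ of that corner. A run of collisions joined by such flights is a *corner series*. There are $m_*$ and $c_*>0$ with the following property [C99, §9].

**(C)** A corner series has at most $m_*$ collisions, and at most one of them has $\cos\varphi<c_*$.

Indeed, let $\psi_i\in(0,\pi)$ be the angle between the velocity and the tangent pointing toward the corner at the $i$-th collision. Then $\cos\varphi_i=\sin\psi_i$ and $\gamma\le\psi_{i+1}-\psi_i\le\gamma+O(\tau_*)$. A series of $k$ flights therefore has $k\gamma<\pi$. For small $\tau_*$ this gives $\psi_k-\psi_0\le\pi-c$, and (C) follows.

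### 2.2 Expansion

A smooth curve $W\subset\operatorname{int}M$ is *increasing* if $dr\,d\varphi\ge0$ along it. The direction $\omega$ of the outgoing ray is then strictly monotone, with $|d\omega|=K|dr|+|d\varphi|$. We measure length by
$$|W|=\int_W|d\omega|\le 3\pi/2.$$
This is comparable to Euclidean length.

The outgoing and incoming wave fronts have radii of curvature $\rho^\pm=\cos\varphi/(d\varphi/dr\pm K)$. The map $F$ preserves increasing curves. With subscript 1 for the next collision, the standard formulas [CM, Ch. 3] read
$$\rho_1^-=\rho^++\tau,\qquad \frac1{\rho_1^+}=\frac1{\rho_1^-}+\frac{2K_1}{\cos\varphi_1},\qquad \cos\varphi_1|dr_1|=\rho_1^-|d\omega|, \tag{2.1}$$
$$|d\varphi_1|=K_1|dr_1|+|d\omega|,\qquad \Lambda:=\frac{|d\omega_1|}{|d\omega|}=1+\frac{2K_1\rho_1^-}{\cos\varphi_1}. \tag{2.2}$$
Thus $\Lambda\ge1+c\tau$. By (C) there is $\lambda>1$ such that
$$F^n\text{ expands increasing curves by a factor of at least }c\lambda^n. \tag{2.3}$$

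### 2.3 Regular curves

Fix a large $k_0$. The *homogeneity lines* $|\varphi|=\pi/2-k^{-2}$, $k\ge k_0$, cut $M$ into the usual strips $\mathbb H_0$ and $\mathbb H_{\pm k}$. On $\mathbb H_{\pm k}$ we have $\cos\varphi\asymp k^{-2}$. The *H-components* of $F^nW$ are the curves obtained by cutting at singular points and at homogeneity lines at each step.

Call an increasing $C^2$ curve *initial* if $\rho^-\in(\tau_*,\infty]$ and $|d\rho^+/d\omega|\le B$ on it, where $B$ is a large constant. Call a curve *regular* if it lies in one strip and is locally the image of an initial curve under some $F^j$, $j\ge0$. H-components of images of regular curves are regular.

**Lemma 1.** *Let $W$ be regular.*

*(a) At nonsingular points of $W$ we have $\Lambda\ge c(1+\tau)/\cos\varphi_1$.*

*(b) If $V$ is an H-component of $F^nW$, the expansion factors of $F^n$ at any two points of $F^{-n}V$ have ratio at most a constant $C_d$.*

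*Proof.* (a) By (2.1) and (2.2), it suffices to show that $\cos\varphi+\rho^-\ge c$ on regular curves. Suppose $\rho^-\le\tau_*$ and $\cos\varphi<c_*$ at some point. Go back to the last collision with $\rho^->\tau_*$. The collisions from then on form a corner series. By (C), all but the present one have $\cos\varphi\ge c_*$. So (2.1) gives $1/\rho^-\le1/\tau_*+2m_*\max K/c_*$.

(b) Put $s=|d\rho^+/d\omega|$. Since $|d\tau|\le|dr|+|dr_1|$, we have $|d\rho_1^-|\le(s/\Lambda+C)|d\omega_1|$. Differentiate the formula for $1/\rho_1^+$ and use $\rho_1^+=\rho_1^-/\Lambda\le C\cos\varphi_1$. This gives
$$s_1\le\Lambda^{-3}s+C. \tag{2.4}$$
By (2.3), $s$ is uniformly bounded on regular curves.

Now differentiate $\log\Lambda=\log(\cos\varphi_1+2K_1\rho_1^-)-\log\cos\varphi_1$. With the bound proved in (a), we get $|d\log\Lambda|\le C|d\omega_1|/\cos\varphi_1$. A regular curve $V$ has slope at least $K$ and lies in one strip, so $\cos\varphi\ge c|V|^{2/3}$ on it. Hence $\log\Lambda$ oscillates by at most $C|V|^{1/3}$ on $F^{-1}V$. Sum over the backward images of $V$, using (2.3). ∎

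Bounded curvature implies bounded $s$. So by (C) and (2.4), for large $B$ the regular curves include the H-components of $F^{m_*}W$ for every unstable curve $W$ with the usual curvature bound. In particular they include all homogeneous unstable manifolds.

### 2.4 The quoted theorem

For a family $\mathcal V$ of H-components of $F^nW$, put
$$E(W;\mathcal V)=|W|^{q-1}\sum_{V\in\mathcal V}\frac{|F^{-n}V|}{|V|^q}.$$
Write $E_n(W)$ when $\mathcal V$ consists of all H-components. Hölder's inequality gives
$$E(W;\mathcal V)\le\Big(\sum_{V\in\mathcal V}\frac{|F^{-n}V|}{|V|}\Big)^q. \tag{2.5}$$
Suppose that for each $V\in\mathcal V$ we choose a family $\mathcal V_V$ of H-components of $F^lV$. Then Lemma 1(b) gives
$$E\Big(W;\bigcup_V\mathcal V_V\Big)\le C_d\,|W|^{q-1}\sum_{V\in\mathcal V}\frac{|F^{-n}V|}{|V|^q}\,E(V;\mathcal V_V). \tag{2.6}$$

Let $s_\pm(x,y)$ be the first $n\ge0$ such that $F^{\pm n}x$ and $F^{\pm n}y$ lie in different rectangles or strips. Let $K_f^+$ be the least constant such that $|f(x)-f(y)|\le K_f^+\vartheta^{s_+(x,y)}$ on homogeneous unstable manifolds. Define $K_f^-$ in the same way with stable manifolds and $s_-$. The function $f$ is *dynamically Hölder* if both are finite.

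**Theorem CZ** (Chernov–Zhang). *Suppose that for some $q\in(0,1)$*
$$\lim_{n\to\infty}\ \lim_{\delta\to0}\ \sup_{W\text{ regular},\,|W|<\delta}E_n(W)=0. \tag{2.7}$$
*Then (1.1) holds, and so does the central limit theorem for bounded dynamically Hölder observables.*

This is the coupling theorem of [CZ] applied to a high power of $F$, for which (2.7) gives the hypothesis (H.5). For the one-sided form of (1.1) and the central limit theorem derived from it, see also [C06], [CM, Ch. 7] and [St].

The other hypotheses, (H.1)–(H.4), concern invariant cones, the structure of singularities, curvature, distortion, absolute continuity and mixing. They are the standard properties of dispersing billiards without cusps ([C99, §§6–9], [CM], [BN, §§2–3]), and they do not rely on (A1) or (A2). One of them is a power bound on $DF$ near singularities, which we check for arbitrary corridors after Lemma 3.

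## 3. Long flights and a single step

**Lemma 2.** *There are finitely many corridors modulo $\mathbb Z^2$. There are $T_0$ and $L$ such that every flight of length $\tau\ge T_0$ crosses a corridor $H$ from one boundary line to the other, and its two end pieces outside $H$ have length at most $L$.*

*Proof.* For a unit vector $e$, let $G_e$ be the set of $y\in\mathbb R$ such that the line $\{z:z\cdot e^\perp=y\}$ lies in $\tilde D$. The complement of $D$ contains a disc, so $G_e$ is empty unless $e$ belongs to a finite set of rational directions.

For such $e$, the set $G_e$ is closed and periodic. Each of its boundary points is the level of a corner or of a point with tangent $\pm e$. So, modulo periods, $G_e$ is a finite union of points and compact intervals. The nondegenerate intervals correspond to the corridors.

Take any sequence of flights with lengths tending to infinity and directions tending to $e$. It suffices to prove the conclusion along a subsequence, with a uniform $L$.

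Any limit modulo $\mathbb Z^2$ of points on these flights is the endpoint of a half-line in $\tilde D$ parallel to $e$. By recurrence of linear flows, the whole line lies in $\tilde D$. So the levels of all points on the flights are within $o(1)$ of $G_e$. After translating and passing to a subsequence, they are within $o(1)$ of one component $[y_-,y_+]$, which may be a point.

There are obstacle points whose levels decrease to $y_+$. Modulo the period $\ell e$, they accumulate at a point $P$ of the line $y=y_+$. Near $P$ the open obstacle is connected and misses this line, so it lies above the line. Hence a boundary arc rises from $P$ into $\{y>y_+\}$.

The translates of this arc by $\ell e\mathbb Z$ cut the thin strip $y_+\le y\le y_++o(1)$ into cells of diameter $\ell+o(1)$. A flight cannot cross these arcs, so its part in $\{y\ge y_+\}$ has length at most $\ell+1$. The same holds for $\{y\le y_-\}$.

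It follows that $y_-<y_+$. The endpoints of the flight lie outside the open strip $y_-<y<y_+$, so the flight crosses it. ∎

Two distinct corridors cannot share a long segment, so $H$ is unique if $T_0$ is large. If $\alpha$ is the angle between the flight and $H$, then $\tau=d_H/\sin\alpha+O(1)$. Therefore
$$\omega=\omega_*\pm d_H/\tau+O(\tau^{-2}), \tag{3.1}$$
where $\omega_*$ is the direction of $e_H$ or $-e_H$. The *type* of the flight consists of $H$ modulo $\mathbb Z^2$, the direction $\omega_*$ and the sign. There are finitely many types.

The conclusion of Lemma 2 passes to finite segments that are limits of flights. A line meets an arc at most twice, so
$$\text{any such segment meets }\partial\tilde D\text{ in at most }C\text{ points.} \tag{3.2}$$

**Lemma 3.** *Let $W$ be increasing. Let $U$ range over the components of its set of nonsingular points, and put $n(U)=1+\lfloor\inf_U\tau\rfloor$.*

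*(a) On $U$ we have $\tau=n(U)+O(1)$. Also $|U|\le Cn(U)^{-2}$ and $|FU|\le C|U|^{1/4}$.*

*(b) For each $n$ there are at most $C$ singular points on $W$ with $n-1\le\tau<n$, and at most $C$ curves $U$ with $n(U)=n$.*

*(c) If $|W|\le T^{-2}$, then $W$ has at most $C$ singular points with $\tau\le T$.*

*(d) $\sum_U|U|^{1-q}n(U)^{-q}\le C|W|^{1-q}$.*

*Proof.* (a) All flights from $U$ end on one lifted arc, which gives the first claim. The second follows from (3.1). By (2.1),
$$\int_{FU}\cos\varphi\,|dr|\le Cn(U)|U|\le C|U|^{1/2}.$$
The slope of $FU$ is at least $\min K$. So the left side is at least $c(\Delta r)^2$, where $\Delta r$ is the range of $r$ on $FU$. Finally, $|FU|\le|U|+C\Delta r$ by (2.2).

(b) For bounded $n$, the first claim follows from (S). For large $n$, (3.1) shows that the flights in question end on boundedly many lifted arcs. Fix one such arc $\Gamma$. After subdividing $W$, we may assume that $|W|\le1/2$ and that some ray of $W$ reaches $\Gamma$.

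Write the rays as $z(\omega)+tv(\omega)$, with $v^\perp=dv/d\omega$. For $P\in\Gamma$,
$$\frac d{d\omega}\big[(P-z)\cdot v^\perp\big]=-\rho^+-(P-z)\cdot v<0.$$
So at most one ray passes through each endpoint of $\Gamma$. The same identity holds when $P=P(\omega)$ is the point of $\Gamma$ with tangent parallel to $v(\omega)$. That point is defined on an interval of $\omega$, so at most one ray is tangent to $\Gamma$. This proves the first claim.

Now let $n(U)=n$. An endpoint of $U$ is either an endpoint of $W$ or a singular point $x$. In the second case the flight of $x$ is an initial piece of a limit of flights from $U$. By Lemma 2, either $\tau(x)\le C$ or $|\tau(x)-n|\le C$. There are boundedly many such $x$.

(c) Suppose two flights from $W$ have the same type and lengths $T_1\le\tau\le\tau'$, where $T_1$ is a large constant. By (3.1),
$$d_H/\tau-d_H/\tau'\le|W|+C\tau^{-2}. \tag{3.3}$$
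If $\tau'\le T$ and $|W|\le T^{-2}$, this gives $\tau'-\tau\le C$. Now apply (b).

(d) By (a) and (b), the terms with $n(U)>1/|W|$ sum to at most
$$C\sum_{n>1/|W|}n^{q-2}\le C|W|^{1-q}.$$
For flights from the remaining curves we have $|W|\le C/\tau'$, so (3.3) gives $\tau'\le C\tau$. Their values $n(U)$ therefore lie in boundedly many intervals of the form $[N,Cn]$ with $n=N$. By (b), the sum of $1/n(U)$ over these curves is bounded. Hölder's inequality and $\sum|U|\le|W|$ finish the proof. ∎

*The bound on $DF$.* For a long flight, $\|DF(x)\|\le C\tau/\cos\varphi_1$. Along the vertical segment through $x$ we have $|d\sin\varphi_1|\ge c\tau|d\omega|$. Together with (a), this shows that $x$ is within distance
$$C\min(\tau^{-2},\tau^{-1}\cos^2\varphi_1)\le C(\cos\varphi_1/\tau)^{4/3}$$
of a singular point or of $\partial M$. So $\|DF\|\le C\,\mathrm{dist}^{-3/4}$ in every corridor.

**Lemma 4.** *If $W$ is regular, then $E_n(W)\le C^n$ for $n\ge1$. For $k_1\ge k_0$, the H-components whose orbits visit a strip $\mathbb H_k$ with $|k|\ge k_1$ at one of the times $1,\dots,n$ contribute at most $nC^nk_1^{-q}$.*

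*Proof.* Each curve $FU$ meets each strip $\mathbb H_k$ in at most one curve $V_k$. By Lemma 1(a), $|V_k|\ge c\,n(U)(1+k^2)|F^{-1}V_k|$. For any set $I$ of indices, Hölder's inequality gives
$$\sum_{k\in I}\frac{|F^{-1}V_k|}{|V_k|^q}\le C|U|^{1-q}n(U)^{-q}\Big(\sum_{k\in I}\frac1{1+k^2}\Big)^q.$$
Summing over $U$ with Lemma 3(d) proves both claims for $n=1$. The general case follows from (2.6). ∎

## 4. Orbits without nearly grazing collisions

Extend each arc slightly beyond its endpoints. Near an oriented line that crosses the closed arc transversally from the table side, reflection in the extended arc is a $C^1$ local diffeomorphism of the space of oriented lines.

Consider a sequence of orbit segments that hit the same lifted arcs in the same order, with $\cos\varphi\ge\eta>0$ at every collision. Suppose their initial lines converge, and are at distances $\varepsilon_k>0$ from the limit line. The segments then converge to a unit speed broken line $\beta(t)$ in $\tilde D$ with transversal specular reflections. Some sides of $\beta$ may have length zero, and $\beta$ may touch the boundary without being reflected.

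Along a subsequence, the transverse displacements from $\beta$, divided by $\varepsilon_k$, converge to a Jacobi field $\xi(t)\nu(t)$. Here $\nu$ is a unit normal to $\beta$ that is reflected together with the velocity. The function $\xi$ is continuous and piecewise affine, and $\xi'$ jumps by $2K\xi/\cos\varphi$ at each reflection. The pair $(\xi,\xi')$ never vanishes. Extend $\xi$ affinely to all of $\mathbb R$.

The jumps of $\xi'$ have the sign of $\xi$. So $|\xi|$ strictly increases as one moves away from a zero in either direction, which gives:

**(J)** $\xi$ has at most one zero, and it changes sign there.

### 4.1 Complexity

Let $w=(\Gamma_0,\dots,\Gamma_n)$ be a word of lifted arcs, with $\Gamma_0$ one of the fixed lifts. We call $n$ its length. Let $M_w(\eta,T)$ be the open set of points whose first $n$ flights are nonsingular, are shorter than $T$, and follow $w$, with $\cos\varphi>\eta$ at times $0,\dots,n$. For given $n$ and $T$, only finitely many of these sets are nonempty.

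**Lemma 5.** *Each $y\in M$ lies in the closure of $M_w(\eta,T)$ for at most $C(n+1)$ words $w$ of length $n$. The constant is independent of $\eta$ and $T$.*

*Proof.* For each such $w$, choose points $x_k\to y$ in $M_w\setminus\{y\}$. This gives $\beta$ and $\xi$ as above. We use the same initial normal $\nu$ for all words.

Call $t\ge0$ an *event* if $\beta(t)\in\partial\tilde D$. By (3.2) there are at most $C(n+1)$ events. The *block* of an event is the string, possibly empty, of letters of $w$ whose collision times converge to $t$. It alternates between at most two arcs and has length at most $m_*$. So there are at most $2m_*+1$ possibilities for it.

*Claim.* At an event $t>0$ with $\xi(t)\ne0$, the block is determined by the point $P=\beta(t)$, the incoming velocity, and the direction of the incoming vector $\xi(t)\nu(t)$. If the word ends at $t$, the block is an initial part of the string so determined.

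To see this, magnify the picture about $P$ by $1/\varepsilon_k$. The table converges to its tangent wedge, which may be a half-plane. The lines carrying the flights before, within and after the block converge to lines at distance $|\xi(t)|>0$ from the vertex. By transversality, the collision points converge to points on the sides of the wedge.

The limit path comes from infinity, stays in the closed wedge and avoids the vertex. Its lines miss the vertex, so it meets the sides only transversally. It must therefore be reflected whenever it meets a side. Hence it is the billiard trajectory in the wedge with the given incoming line, or an initial part of it if the word ends. By scaling, the sequence of sides does not depend on $|\xi(t)|$. This proves the claim.

Now record four pieces of data:

- the block at time $0$;
- the sign of $\xi$ just after time $0$;
- the ordinal number of the first positive event at which $\xi$ vanishes or has the opposite sign, if there is one;
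- the block at that event.

By (J), $\xi$ is nonzero at all other positive events, and the data determine its sign there. The blocks before an event determine $\beta$ and $\nu$ up to that event. By the claim and induction over events, the data determine $w$. There are at most $C(n+1)$ possible data. ∎

Call an H-component of $F^nW$ *$(\eta,T)$-tame* if its orbits have $\cos\varphi>\eta$ at times $0,\dots,n$ and all their $n$ flights are shorter than $T$.

**Lemma 6.** *For all $n\ge1$, $\eta$ and $T$ there is $\delta>0$ such that, if $W$ is regular and $|W|<\delta$, then $F^nW$ has at most $Cn^2$ tame H-components.*

*Proof.* Write $M_w=M_w(\eta/2,2T)$. By Lemma 5 and the Lebesgue number lemma, we can choose $\delta$ so that, for each $j\le n$, the curve $W$ meets at most $C(j+1)$ sets $M_w$ with $w$ of length $j$.

Let $G_w$ be the map that reflects successively in the extended arcs of $w$ and ignores all other obstacles. It is $C^1$ near $\overline{M_w}$ and equals $F^j$ on $M_w$. For small $\delta$ it is defined on all of $W$ whenever $W$ meets $M_w$. Let $I_w$ be the smallest subcurve of $W$ containing $W\cap M_w$.

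We claim that $G_w(I_w)$ is an increasing curve in $\operatorname{int}M$. Take a subcurve with both endpoints in $M_w$. Suppose that after $i$ reflections it is increasing, with base points in the interior of $\Gamma_i$.

The signed length of the next flight is positive at the endpoints. If it exceeds $\tau_*$ at one of them, it is positive throughout for small $\delta$. Otherwise $\Gamma_i$ and $\Gamma_{i+1}$ meet transversally at a nearby corner. The length can then vanish only when the base point is that corner, which is not interior to $\Gamma_i$. So the length is again positive throughout.

By (2.1) and (2.2), the next image is increasing. Its base points lie between those of its endpoints, and hence in the interior of $\Gamma_{i+1}$. The claim follows by induction.

For small $\delta$, the curve $G_w(I_w)$ has length at most $T^{-2}$ and has at most one point on a homogeneity line. By Lemma 3(c), it has at most $C$ singular points with $\tau\le T$. Mark the preimages in $I_w$ of all these points. Over all words of length at most $n$, we have marked at most $Cn^2$ points.

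Let $V$ be tame, and let $x$ be an endpoint of $F^{-n}V$ interior to $W$. There is a first time $j$ at which $F^jx$ lies on a homogeneity line ($j\le n$) or is singular ($j<n$). By continuity, $x\in M_w$ for a word $w$ of length $j$. In the singular case we also have $\tau(F^jx)\le T$. So $x$ is marked, and the lemma follows. ∎

### 4.2 Two long flights

**Lemma 7.** *For all $n$ and $\eta>0$ there is $T$ with the following property. If a nonsingular orbit segment has $\tau(x)>T$ and $\tau(F^jx)>T$ for some $1\le j\le n$, then $\cos\varphi(F^ix)<\eta$ for some $1\le i\le j$.*

*Proof.* Suppose not. Then there is a sequence of orbit segments whose first and last flights have lengths tending to infinity, with $\cos\varphi\ge\eta$ at the $j$ collisions in between. After shortening, translating and passing to a subsequence, we may assume the following:

- The number $j\ge1$ is fixed, the intermediate flights are bounded, and the $j$ collisions occur on fixed lifted arcs.
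- The first flight leaves a fixed corridor $H$ through a fixed boundary line $\mathcal L$.
- The last flight enters a fixed corridor $H'$ through a fixed boundary line $\mathcal L'$.

The lines of the first and last flights converge to $\mathcal L$ and $\mathcal L'$. We obtain a broken line $\beta$ that arrives along $\mathcal L$ and leaves along $\mathcal L'$, together with a Jacobi field. Let its first reflection occur at time $0$ and its last at time $t_*\ge0$.

Let $\nu_-$ be the unit normal to $\mathcal L$ pointing out of $H$. By Lemma 2, the first flight crosses $\mathcal L$ outward, at distance at most $L$ before it ends. Along a subsequence the crossing points converge, so
$$\xi(t)\nu(t)=a(t-s)\nu_-\quad(t<0),\qquad a>0,\quad s\le0.$$
Let $\nu_+$ be the unit normal to $\mathcal L'$ pointing into $H'$. In the same way,
$$\xi(t)\nu(t)=a'(t-s')\nu_+\quad(t>t_*),\qquad a'>0,\quad s'\ge t_*.$$
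Both $s$ and $s'$ are zeros of $\xi$. By (J), $s=t_*=s'=0$.

Thus all $j$ collision points converge to one point $P$. It lies on the boundary of a corridor, so the interior angle at $P$ is at least $\pi$. No corner series occurs there, and so $j=1$.

Let $R$ be the linear reflection at this collision. Since $\xi(0)=0$, the derivative $\xi'$ does not jump. Hence $R\nu_-=\nu_+$.

Let $u$ be a unit tangent at $P$ pointing along the reflecting arc, so that $Ru=u$. This arc enters neither $H$ nor $H'$. Therefore
$$0\le u\cdot\nu_-=u\cdot\nu_+\le0.$$
So $u$ is parallel to $\mathcal L$, which contradicts $\cos\varphi\ge\eta$. ∎

## 5. Proof of Theorem A

**Proposition 8.** *For every table, every $q\in(0,1)$ and every $n\ge1$,*
$$\lim_{\delta\to0}\ \sup_{W\text{ regular},\,|W|<\delta}E_n(W)\le Cn^5\lambda^{-qn}.$$

*Proof.* Fix $n$ and a large $k_1$. By Lemma 4, the components that visit a strip with $|k|\ge k_1$ at one of the times $1,\dots,n$ contribute at most $nC^nk_1^{-q}$. The other components have $\cos\varphi>\eta$ at these times, for some $\eta=\eta(k_1)>0$. Take $T=T(n,\eta)$ from Lemma 7.

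Let $V$ be one of these other components, and let $V_i$ be the H-component of $F^iW$ containing $F^{i-n}V$. Call step $i$ *long* if $\tau>T$ throughout $F^{-1}V_i$. By Lemma 7, at most one step is long. At every other step, Lemma 3(a) gives $\tau<T':=T+C$ throughout $F^{-1}V_i$.

Group the components by the position of the long step. There are at most $n+1$ groups. Within a group, bound the first step and the long step by $E_1\le C$. The remaining steps form at most two runs, of total length at least $n-2$, and each run is $(\eta,T')$-tame.

By Lemma 3(a), all the curves $V_i$ are as short as we like once $\delta$ is small. So Lemma 6, (2.3) and (2.5) bound the factor for a run of length $l$ by
$$(Cl^2\lambda^{-l})^q\le Cn^2\lambda^{-ql}.$$
At most three applications of (2.6) bound each group by $Cn^4\lambda^{-qn}$.

The limit in the statement is therefore at most $Cn^5\lambda^{-qn}+nC^nk_1^{-q}$. The constants do not depend on $k_1$, so we may let $k_1\to\infty$. ∎

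Proposition 8 gives (2.7). **Theorem A now follows from Theorem CZ.** ∎

We will also need the resulting growth lemma. Put
$$Z_n(W)=|W|^{-q}E_n(W)=\sum_V\frac{|F^{-n}V|}{|W|}\,|V|^{-q}.$$
Choose $m$ and $\delta$ so that $C_dE_m(V)\le1/2$ whenever $|V|<\delta$. For longer curves use $E_m(V)\le C^m$. Then (2.6) gives $Z_{n+m}\le Z_n/2+C$ and $Z_{n+1}\le CZ_n$. Hence, for some $\theta<1$,
$$Z_n(W)\le C\big(\theta^n|W|^{-q}+1\big). \tag{5.1}$$

## 6. Correlations between long flights

From now on $q=1/2$, and $\theta<1$ may increase from line to line. Expectations are taken with respect to $\mu$.

Start the flight of $x$ on the fixed lift of its arc. It ends on the fixed lift of some arc translated by a vector $\kappa(x)\in\mathbb Z^2$. Then
$$|\kappa|=\tau+O(1),\qquad Q_n-Q_0=\sum_{j<n}\kappa\circ F^j+O(1).$$
By time reversal, the processes $(\kappa\circ F^j)_j$ and $(-\kappa\circ F^{-j})_j$ have the same law.

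A bounded function $f$ of $(\kappa\circ F^j)_{j<0}$ is constant on unstable manifolds. A bounded function $g$ of $(\kappa\circ F^j)_{j\ge0}$ is constant on stable manifolds. For such functions, (1.1) gives
$$|\operatorname{Cov}(f,g\circ F^n)|\le C\|f\|_\infty\|g\|_\infty\theta^n. \tag{6.1}$$

Parametrize the flights that cross a corridor $H$ by their small angle $\alpha$ with $H$ and the point $s\in\mathbb R/\ell_H\mathbb Z$ where they cross its midline. There are four types for each $H$. By invariance of the flux measure, on each type
$$d\mu=(2|\partial D|)^{-1}\sin\alpha\,ds\,d\alpha. \tag{6.2}$$
Lemma 2 gives $\kappa=\pm(d_H/\alpha)e_H+O(1)$. Integrating, we obtain
$$\mu(|\kappa|\ge R)\le CR^{-2},\qquad \mathbb E\big[\kappa\otimes\kappa\,1_{|\kappa|<R}\big]=2\Sigma\log R+O(1). \tag{6.3}$$

For integers $a\ge0$, let $A_a=\{2^a\le|\kappa|<2^{a+1}\}$.

**Lemma 9.** *Let $f_a$ and $g_b$ be real functions of $\kappa$, supported on $A_a$ and $A_b$ and bounded in absolute value by $|\kappa|$. For all $j\ge0$,*
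$$|\operatorname{Cov}(f_a,g_b\circ F^j)|\le C\,2^{-|a-b|/2}\theta^j. \tag{6.4}$$
*If $j\ge1$ and $a-b$ are fixed, this covariance tends to $0$ as $a\to\infty$.*

*Proof.* By time reversal we may assume $a\ge b$. Put $u_j(a,b)=2^{a+b}\mu(A_a\cap F^{-j}A_b)$. By (6.3),
$$|\operatorname{Cov}(f_a,g_b\circ F^j)|\le4u_j(a,b)+C2^{-a-b}. \tag{6.5}$$
Together with (6.3), this proves (6.4) for $j=0$. For bounded $a$, (6.4) follows from (6.1). So let $j\ge1$ and let $a$ be large.

Each flight in $A_a$ crosses a corridor $H$ at an angle $\alpha\in[d_H2^{-a-2},d_H2^{-a+1}]$. Fix the type and the midline point $s$, and let $\alpha$ range over this interval. We get a pencil $\Pi$ of rays, of angular length $|\Pi|\asymp2^{-a}$. By (6.2), for any measurable set $X$ of flights,
$$\mu(A_a\cap X)\le C4^{-a}\sup_\Pi|\Pi\cap X|/|\Pi|. \tag{6.6}$$

The proofs of Lemmas 1, 3 and 4 apply to $\Pi$, with $\rho^+=0$ and with $\tau$ measured from its vertex. The only change is that $d_H/2$ replaces $d_H$ in (3.1). By (2.4), the H-components of $F\Pi$ are initial, and hence regular. So (5.1) also holds for $\Pi$.

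By (3.1), outgoing directions in $A_b$ lie within $C2^{-b}$ of a finite set. So every increasing curve $V$ satisfies
$$|V\cap A_b|\le C\min(|V|,2^{-b})\le C|V|^{1/2}2^{-b/2}.$$
Bounded distortion now gives
$$|\Pi\cap F^{-j}A_b|/|\Pi|\le C2^{-b/2}Z_j(\Pi). \tag{6.7}$$
Combining (5.1) with (6.5)–(6.7), we get
$$|\operatorname{Cov}(f_a,g_b\circ F^j)|\le C2^{-(a-b)/2}\big(\theta^j+2^{-a/2}\big).$$

On the other hand, (6.1) bounds the covariance by $C4^a\theta^j$. Choose $R$ with $\theta^{R/2}\le1/8$. If $j\le Ra$, use the first bound and $2^{-a/2}\le2^{-j/(2R)}$. If $j>Ra$, the second bound is at most $C2^{-a}\theta^{j/2}$. This proves (6.4).

Finally, fix $j\ge1$, $a-b$ and $k_1$. By Lemma 7, for large $a$ almost every orbit starting in $A_a\cap F^{-j}A_b$ visits a strip with $|k|\ge k_1$ at one of the times $1,\dots,j$. So only such components need be counted in (6.7). By Lemma 4, they contribute at most $jC^jk_1^{-1/2}|\Pi|^{-1/2}$ to $Z_j(\Pi)$. Hence
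$$\limsup_{a\to\infty}u_j(a,b)\le jC^jk_1^{-1/2}.$$
Let $k_1\to\infty$ and use (6.5). ∎

For finite sets $I$ of scales and $J$ of times, (6.4) gives
$$\operatorname{Var}\Big(\sum_{j\in J}\sum_{a\in I}f_a\circ F^j\Big)\le C\,\#I\,\#J. \tag{6.8}$$

Let $Y=\kappa1_{|\kappa|<2^A}$. It has mean zero by time reversal. Apply Lemma 9 and dominated convergence in the variables $j$ and $a-b$. This gives $\sum_{j\ge1}\|\mathbb E[Y\otimes Y\circ F^j]\|=o(A)$. With (6.3), we conclude that as $A\to\infty$, uniformly in $p\ge1$,
$$\operatorname{Cov}\Big(\sum_{j<p}Y\circ F^j\Big)=p\,\big(2\Sigma\log2^A+o(A)\big). \tag{6.9}$$

## 7. Proof of Theorem B

We use the Rademacher–Menshov inequality in the form given in [Se]. If $\mathbb E|X_u+\dots+X_v|^2\le\sigma^2(v-u+1)$ for all $1\le u\le v\le N$, then
$$\mathbb E\max_{k\le N}|X_1+\dots+X_k|^2\le(\log_22N)^2N\sigma^2. \tag{7.1}$$

Put $b_n=\sqrt{n\log n}$. Choose integers $A<A'$ with $2^A\asymp\sqrt n/\log^5n$ and $2^{A'}\asymp\sqrt n\log n$. Write $\kappa=Y+Y'+Y''$, where the three terms are the restrictions of $\kappa$ to
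$$\{|\kappa|<2^A\},\qquad\{2^A\le|\kappa|<2^{A'}\},\qquad\{|\kappa|\ge2^{A'}\}.$$
Each has mean zero. Call a contribution *negligible* if the maximum of its partial sums up to time $n$ is $o(b_n)$ in probability.

**Step 1: $Y''$ is negligible.** By (6.3), the probability that $Y''\circ F^j\ne0$ for some $j\le n$ is $O(\log^{-2}n)$.

**Step 2: $Y'$ is negligible.** It involves $A'-A=O(\log\log n)$ scales. Divide $[0,n)$ into $N=\lceil\log^5n\rceil$ intervals $J$ of nearly equal length. By (6.8) and (7.1), the maximum of the partial sums at the endpoints of these intervals has second moment $O(n(\log\log n)^3)=o(b_n^2)$.

The fluctuation inside $J$ is at most $\sum_{j\in J}|Y'|\circ F^j$. This variable has mean at most $C(n/N)2^{-A}=O(\sqrt n)$. By (6.8), the variances of these $N$ variables add up to $O(n\log\log n)$. Chebyshev's inequality and a union bound show that their maximum is $o(b_n)$ in probability.

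**Step 3: blocks for $Y$.** Divide time into alternating big blocks of length $p=\lfloor\log^5n\rfloor$ and gaps of length $h=\lfloor\log^2n\rfloor$. There are $m\sim n/p$ complete pairs.

The fluctuation within a block or a gap is at most $p2^A=O(\sqrt n)=o(b_n)$. By (6.8) and (7.1), the maximal partial sum over complete gaps has second moment at most $C(\log n)^2mhA=O(n)$. So only the big block sums $U_1,\dots,U_m$ matter.

Each $U_i$ takes values in a fixed set of $O(n)$ lattice points. For each value $u$, apply (6.1) to $1_{\{U_i=u\}}$ and to an arbitrary function of $U_1,\dots,U_{i-1}$ bounded by $1$. Summing over $u$ shows that the law of $(U_1,\dots,U_i)$ is within $Cn\theta^h$, in total variation, of the product of the laws of $(U_1,\dots,U_{i-1})$ and $U_i$. Hence $(U_1,\dots,U_m)$ is within $Cn^2\theta^h\to0$ of a sequence of independent copies of $U_1$.

These copies have mean zero and are bounded by $O(\sqrt n)=o(b_n)$, so the Lindeberg condition holds. Since $2\log2^A\sim\log n$, (6.9) gives
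$$m\operatorname{Cov}(U_1)/b_n^2\to\Sigma.$$
Donsker's theorem for triangular arrays proves part 1 for the initial distribution $\mu$.

**Step 4: other initial distributions.** We use the following theorem from [Z]. Suppose $F$ is ergodic and $R_n$ are random elements of a separable metric space with $d(R_n\circ F,R_n)\to0$ in measure. If $R_n$ converges in law under $\mu$, then it converges to the same limit under every probability measure absolutely continuous with respect to $\mu$.

The hypothesis holds for our rescaled paths, because (6.3) gives
$$\max_{j\le n}\tau\circ F^j=o(b_n)\quad\text{in probability.} \tag{7.2}$$
This completes part 1.

**Step 5: the flow.** If the initial distribution is absolutely continuous with respect to Liouville measure, then the law of the last collision before time $0$ is absolutely continuous with respect to $\mu$. So part 1 applies to it.

Let $N(t)$ be the number of collisions up to time $t$, and let $\bar\tau=\int\tau\,d\mu=\pi|D|/|\partial D|$ be the mean free path. By the ergodic theorem, almost surely $N(ts)/t\to s/\bar\tau$ uniformly for $s\in[0,1]$.

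The vectors $Q(ts)-Q(0)$ and $Q_{N(ts)}-Q_0$ differ by at most two flight lengths. By (7.2), this difference is $o(\sqrt{t\log t})$ in probability, uniformly in $s$. Part 1 holds on every compact time interval by rescaling. The random time change therefore gives convergence to Brownian motion with covariance $\Sigma/\bar\tau$. This is part 2. ∎
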